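\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Uniform positivity of bisectional curvature]
{A note on uniform positivity of bisectional curvature along the
K\"ahler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Cao and Zhu that
positive bisectional curvature stays bounded away from zero along the
normalized K\"ahler-Ricci flow on a compact manifold. The Ricci
curvature is bounded below by comparison with a solution of the scalar
heat equation, and a short pinching estimate carries this bound over
to the bisectional curvature. No limit of the flow is taken, and no
splitting or classification theorem is used. A direct bound for the
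diameter makes the proof independent of Perelman's noncollapsing
theorem as well.
\end{abstract}
\maketitle

\section{The Results}

Let $M^n$ be a compact connected K\"ahler manifold, and let
$g_{i\bar j}(t)$ solve the normalized K\"ahler-Ricci flow
\begin{equation}\label{flow}
\frac{\partial g_{i\bar j}}{\partial t}=-R_{i\bar j}+g_{i\bar j}.
\end{equation}
As usual, the normalization includes the requirement that the K\"ahler
form $\omega$ be cohomologous to the Ricci form $\rho$. (Otherwise
$(1+e^t)g_{FS}$ would be a solution with curvature tending to zero.)
The purpose of this note is to give a simple proof of the main theorem
of Cao and Zhu \cite{CZ}.

\begin{theorem}\label{main}
Suppose that a solution $g_{i\bar j}(t)$, $0\le t<\infty$, of the
normalized flow \eqref{flow} on $M^n$ has positive bisectional
curvature. Then there is a constant $C_1>0$ such that
$$R_{u\bar u v\bar v}(t)>C_1$$
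for all $t\ge0$ and all unit $(1,0)$-vectors $u,v$ at any point of $M$.
\end{theorem}

Phong, Song, Sturm and Weinkove \cite{PSSW} obtained this bound when
the K-energy is bounded below. The proof in \cite{CZ} first bounds the
Ricci curvature from below, by contradiction. It uses the curvature,
diameter and noncollapsing estimates of \cite{CCZ} and Perelman
\cite{ST}, Hamilton's compactness theorem, the fact that a limit of
the flow is a soliton, and a theorem of Gu \cite{Gu} which rests on
the classification of holonomy groups. The shortest earlier route that
we know of is that of Chen, Sun and Tian \cite{CST}. They too pass to
a smooth limit, and they rule out a null direction of its Ricci tensor
by the strong maximum principle, a splitting argument and the
Bishop-Goldberg theorem $b_2(M)=1$. Both proofs end with Lemma 6 of
\cite{CST}, which turns a lower bound for the Ricci curvature into one
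for the bisectional curvature.

We work on the given flow throughout. Since $[\rho]=[\omega]$, the
determinant of the Ricci tensor has average $1$ at every time. The
heat equation turns this average into a pointwise lower bound for the
Ricci tensor one unit of time later. The determinant is also the
subject of a Harnack inequality of Cao \cite{Cao92}, but we need only
the gradient estimate of Hamilton \cite{Ha93}, in the form found for
the Ricci flow by Zhang \cite{Zh} and by X. Cao and Hamilton \cite{CH}.
We include its short proof.

The lemma of Chen, Sun and Tian is replaced by the following estimate.

\begin{theorem}\label{pinch}
Let $g_{i\bar j}(t)$, $0\le t\le T$, solve \eqref{flow} on $M^n$ with
positive bisectional curvature, and let $\epsilon>0$ satisfy
$R_{i\bar j}>3\epsilon Rg_{i\bar j}$ on $M\times[0,T]$. If
\begin{equation}\label{pinching}
R_{u\bar u v\bar v}>\epsilon R_{u\bar u}
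\qquad\text{for all unit $(1,0)$-vectors $u,v$}
\end{equation}
at $t=0$, then the same holds for $0\le t\le T$.
\end{theorem}

The idea of subtracting from the curvature a small multiple of a
product of the metric and the Ricci tensor is taken from \cite{CST},
which follows Chen \cite{Chen}. The variation of a null pair of
vectors is due to Mok \cite{Mok}. In \cite{CST} the product has four
terms, so as to keep the K\"ahler symmetries. We use the single term
$R_{i\bar j}g_{k\bar l}$, which reduces the evolution computation to
two lines.

\begin{remark}
In \cite{CZ}, Theorem \ref{main} is combined with \cite{PSSW} to show
that the flow converges exponentially to a K\"ahler-Einstein metric
when the Futaki invariant vanishes. That deduction uses only the
statement of Theorem \ref{main}, and we do not repeat it.
\end{remark}

\section{The Proofs}

Write $\Box=\partial_t-\Delta$, where
$\Delta\phi=g^{i\bar j}\phi_{i\bar j}$, and
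$|\nabla\phi|^2=g^{i\bar j}\phi_i\phi_{\bar j}$. Distances refer to
the Riemannian metric for which $|d\phi|^2=2|\nabla\phi|^2$. The
probability measure $d\mu=\omega^n/\int_M\omega^n$ satisfies
$\partial_t\,d\mu=(n-R)\,d\mu$. We write tensors in unitary frames
that evolve with the metric (Uhlenbeck's trick), and sum over repeated
frame indices. The standard evolution equations (see
\cite[Lemmas 2.5 and 2.6]{Cao13}) and the Bochner formula for a real
function $\phi$ then read
\begin{align}
\Box R_{i\bar jk\bar l}&=R_{i\bar jp\bar q}R_{q\bar pk\bar l}
 +R_{i\bar lp\bar q}R_{q\bar pk\bar j}
 -R_{i\bar pk\bar q}R_{p\bar jq\bar l}-R_{i\bar jk\bar l},\label{Rm}\\
\Box R_{i\bar j}&=R_{i\bar jp\bar q}R_{q\bar p}-R_{i\bar j},\label{Rc}\\
\Box|\nabla\phi|^2&=2\operatorname{Re}\langle\nabla\Box\phi,\nabla\phi\rangle
 -|\nabla\phi|^2-|\nabla\nabla\phi|^2-|\nabla\bar\nabla\phi|^2.\label{Bo}
\end{align}

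Like the earlier proofs, ours starts from the following two bounds.

\begin{lemma}\label{bounds}
For a solution of the normalized flow \eqref{flow} on $[0,\infty)$
with $R_{i\bar j}\ge0$, there are constants $K\ge1$ and $D$ such that
$R<K$ and $\operatorname{diam}(M,g(t))\le D$ for all $t\ge0$.
\end{lemma}

Perelman proved this with no curvature assumption; see \cite{ST}. A
reader willing to quote his result may skip the elementary proof of
Lemma \ref{bounds} at the end of the note.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.} We begin with the Ricci
curvature.

\smallskip
{\bf Claim.} {\sl There is a constant $\delta>0$ such that
$R_{i\bar j}\ge\delta g_{i\bar j}$ for all $t\ge0$.}
\smallskip

Fix $s\ge0$, and let $h$ solve $\Box h=0$ for $t\ge s$, with
$$h(\cdot,s)=K^{-n}\det(R_{i\bar j})=K^{-n}\rho^n/\omega^n .$$
The Ricci eigenvalues lie in $(0,K)$. Hence at time $s$ we have
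$0<h<1$ and $R_{i\bar j}\ge hg_{i\bar j}$. Positivity of the
bisectional curvature gives $R_{i\bar jp\bar q}R_{q\bar p}\ge0$, so
$\Box(e^{t-s}R_{i\bar j}-hg_{i\bar j})\ge0$ by \eqref{Rc}. By the
maximum principle,
\begin{equation}\label{compare}
0<h<1\quad\text{and}\quad R_{i\bar j}\ge e^{s-t}h\,g_{i\bar j}
\qquad\text{for }t\ge s .
\end{equation}
Since $[\rho]=[\omega]$, we have $\int h\,d\mu=K^{-n}$ at time $s$.
Moreover,
$$\frac{d}{dt}\int h\,d\mu=\int(n-R)h\,d\mu\ge-K\int h\,d\mu .$$
So $h(\cdot,s+1)\ge K^{-n}e^{-K}$ at some point.

Now put $w=-\log h>0$, so that $\Box w=-|\nabla w|^2$. For the operator
$L=\Box+2\operatorname{Re}\langle\nabla w,\nabla\,\cdot\,\rangle$ we
have $Lw=|\nabla w|^2$ and, by \eqref{Bo}, $L|\nabla w|^2\le0$. Thus
$L\big((t-s)|\nabla w|^2-w\big)\le0$, and the maximum principle gives
$$(t-s)|\nabla w|^2\le w .$$
At time $s+1$ the function $\sqrt w$ is therefore $1$-Lipschitz, and
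so
$$\sqrt w\le C_2:=\sqrt{K+n\log K}+D\qquad\text{on all of }M .$$
By \eqref{compare}, $R_{i\bar j}\ge e^{-1-C_2^2}g_{i\bar j}$ at time
$s+1$. As $s\ge 0$ was arbitrary and $M\times[0,1]$ is compact, the
Claim follows.

\smallskip
Choose $\epsilon>0$ so small that $3\epsilon K\le\delta$ and
\eqref{pinching} holds at $t=0$. Then
$R_{i\bar j}>3\epsilon Rg_{i\bar j}$ at all times, and Theorem
\ref{pinch} gives
$R_{u\bar uv\bar v}>\epsilon R_{u\bar u}\ge\epsilon\delta$ for all
$t\ge0$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{pinch}.} Let
$F_{i\bar jk\bar l}=R_{i\bar jk\bar l}-\epsilon R_{i\bar j}g_{k\bar l}$.
If \eqref{pinching} fails, there is a first time $t_0>0$ at which
$F_{u\bar uv\bar v}=0$ for some unit vectors $u,v$ at some point. At
that time $F_{X\bar XY\bar Y}\ge0$ everywhere, for all $X,Y$.
Extending $u,v$ by parallel transport along radial geodesics, we see
that $(\Box F)_{u\bar uv\bar v}\le0$.

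Take a unitary frame at this point with $e_1=v$, and set
$$A_{p\bar q}=F_{u\bar up\bar q},\qquad
B_{p\bar q}=F_{p\bar q1\bar1},\qquad P_{pq}=F_{u\bar p1\bar q}.$$
We use \eqref{Rm} and \eqref{Rc}, and discard the nonnegative term
$\sum|R_{u\bar1p\bar q}|^2$. This gives
\begin{equation}\label{boxF}
\begin{split}
(\Box F)_{u\bar u1\bar1}
&\ge R_{u\bar up\bar q}\,(R_{q\bar p1\bar1}-\epsilon R_{q\bar p})
 -\sum_{p,q}|R_{u\bar p1\bar q}|^2\\
&=A_{p\bar q}B_{q\bar p}+\epsilon R_{u\bar u}(R_{1\bar1}-\epsilon R)
 -\sum_{p,q}|R_{u\bar p1\bar q}|^2 .
\end{split}
\end{equation}

The form $B$ is nonnegative and has $u$ as a null vector. Hence
$P_{p1}=B_{u\bar p}=0$, that is,
$R_{u\bar p1\bar1}=\epsilon R_{u\bar p}$. The matrix
$R_{u\bar p1\bar q}$ is symmetric in $p,q$ and agrees with $P_{pq}$
for $q\ge2$. Therefore
\begin{equation}\label{first}
\sum_{p,q}|R_{u\bar p1\bar q}|^2
\le\sum_{p,q\ge2}|P_{pq}|^2+2\epsilon^2\sum_p|R_{u\bar p}|^2
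\le P_{pq}\overline{P_{qp}}+2\epsilon^2RR_{u\bar u}.
\end{equation}
In the last step we used that the terms of $P_{pq}\overline{P_{qp}}$
with $p=1$ or $q=1$ vanish, and that the Ricci eigenvalues lie in
$[0,R]$.

Next, evaluate $F$ on the pair $(u+zX,\ v+\bar zY)$, $z\in\mathbb C$.
The resulting function of $z$ has a minimum at $0$, so the coefficient
of $|z|^2$ is nonnegative:
$$B_{p\bar q}X^p\overline{X^q}+A_{p\bar q}Y^p\overline{Y^q}
+2\operatorname{Re}\big(\overline{P_{pq}}X^pY^q\big)\ge0 .$$
The left side is a Hermitian form in $(X,\bar Y)$, so it is a sum of
squares $\sum_\alpha|\xi^\alpha_pX^p+\overline{\eta^\alpha_pY^p}|^2$.
Comparing coefficients,
$$B_{p\bar q}=\sum_\alpha\xi^\alpha_p\overline{\xi^\alpha_q},\qquad
A_{p\bar q}=\sum_\alpha\eta^\alpha_p\overline{\eta^\alpha_q},\qquad
\overline{P_{pq}}=\sum_\alpha\xi^\alpha_p\eta^\alpha_q .$$
With $c_{\alpha\beta}=\eta^\alpha_p\overline{\xi^\beta_p}$, the
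Cauchy-Schwarz inequality gives
\begin{equation}\label{second}
P_{pq}\overline{P_{qp}}
=\sum_{\alpha,\beta}c_{\beta\alpha}\overline{c_{\alpha\beta}}
\le\sum_{\alpha,\beta}|c_{\alpha\beta}|^2=A_{p\bar q}B_{q\bar p}.
\end{equation}
From \eqref{boxF}, \eqref{first} and \eqref{second} we obtain
$$(\Box F)_{u\bar u1\bar1}\ge\epsilon R_{u\bar u}(R_{1\bar1}-3\epsilon R)>0,$$
a contradiction. \qed

\medskip
It remains to give the promised proof of Lemma \ref{bounds}. The
passage from the diameter to the scalar curvature is a streamlined
form of Perelman's maximum principle argument \cite{ST}, and the
monotonicity of the quantity $a(t)$ below is known (see \cite{Pa}).
What differs from \cite{CCZ} and \cite{ST} is the diameter bound, for
which we use a Poincar\'e inequality in place of noncollapsing. For a
related passage from concentration of measure to diameter, in the case
$c_1=0$, see \cite{CL}.

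\medskip
\noindent{\bf Proof of Lemma \ref{bounds}.} Define the Ricci potential
$f$ by $R_{i\bar j}+f_{i\bar j}=g_{i\bar j}$ and the condition that
$d\nu=e^{-f}d\mu$ be a probability measure. Put $a(t)=\int f\,d\nu$.
Differentiating the two defining conditions gives the usual identities
$$\Delta f=n-R,\qquad\Box f=f-a,\qquad\partial_t\,d\nu=(a-f)\,d\nu .$$
Futaki's weighted Poincar\'e inequality \cite[Theorem 2.4.3]{Fu}, a
consequence of the Bochner formula, states that
\begin{equation}\label{poincare}
\int\phi^2\,d\nu-\Big(\int\phi\,d\nu\Big)^2\le\int|\nabla\phi|^2\,d\nu
\end{equation}
for every real Lipschitz function $\phi$. In particular
$a'=\int|\nabla f|^2d\nu-\int(f-a)^2d\nu\ge0$. Also $a\le0$ by
Jensen's inequality. So $-E\le a\le0$, where $E=-a(0)$.

\smallskip
{\sl The diameter.} Fix $t$, and suppose the diameter $\ell$ exceeds
$2$. If two points are at distance $\ell$, then the distance function
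$r$ from one of them has mean $m=\int r\,d\nu\ge\ell/2$, by the
triangle inequality. Since $|\nabla r|^2\le1/2$, \eqref{poincare} and
Chebyshev's inequality show that the annulus $U=\{|r-m|<1\}$ has
$\nu(U)\ge1/2$. On the other hand, $R_{i\bar j}\ge0$, so the
Bishop-Gromov inequality gives
$$\mu(U)\le1-\Big(\frac{m-1}{m+1}\Big)^{2n}\le\frac{4n}{m+1}
\le\frac{8n}{\ell}.$$
Let $\phi$ equal $\log\ell$ on $U$ and $0$ elsewhere. By Jensen's
inequality,
$$\tfrac12\log\ell-E\le\int(\phi+f)\,d\nu\le\log\int e^\phi\,d\mu
\le\log(1+8n).$$
Thus we may take $D=(1+8n)^2e^{2E}$.

\smallskip
{\sl The scalar curvature.} First, $f\ge-n-E$. Indeed, since $R\ge 0$
we have $\partial_tf\le f+n+E$. If $f+n+E$ were negative on a nonempty
open set $V$ at some time, it would stay negative there. Then
$a-f\ge n$ on $V$ from that time on, and $\nu(V)$ would grow
exponentially, which is impossible.

Choose $\Lambda>2(n+E)$ so large that
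$G=|\nabla f|^2-2\Lambda f<\Lambda^2$ at $t=0$. By \eqref{Bo} and
$a\le0$,
$$\Box G\le G-|\nabla\nabla f|^2-|\nabla\bar\nabla f|^2 .$$
Suppose $G$ reaches $\Lambda^2$, and consider a point where this first
happens. There $\nabla f\ne0$, because $-2\Lambda f<\Lambda^2$. Hence
$\nabla G=0$ forces
$|\nabla\nabla f|+|\nabla\bar\nabla f|\ge2\Lambda$, and we get the
contradiction $0\le\Box G\le\Lambda^2-2\Lambda^2$. So
$|\nabla f|^2<\Lambda(2f+\Lambda)$ at all times, and
$\sqrt{2f+\Lambda}$ is $\sqrt{2\Lambda}$-Lipschitz. As $\min f\le0$
and the diameter is at most $D$, it follows that $f$ is bounded, and
then that $|\nabla f|^2\le C_3$ for a constant $C_3$.

Finally, $\Box R=|Rc|^2-R$ and
$|\nabla\bar\nabla f|^2=|Rc|^2-2R+n$. Together with \eqref{Bo} and
$|Rc|^2\ge R^2/n$, these give
$$\Box\big(R+2|\nabla f|^2\big)\le-\frac{R^2}{n}+3R+2C_3 .$$
The maximum principle now bounds $R$ uniformly in time. \qed

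\end{document}
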